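# Bielliptic surfaces beyond the Manin obstruction over every number field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a number field with absolute Galois group $G_k$, and let $X$ be a smooth projective variety over $k$. Following Manin [M], the adelic points orthogonal to $\mathrm{Br}(X)$ form a set $X(\mathbf A_k)^{\rm Br}$ containing $X(k)$. We say that $X$ is *beyond the Manin obstruction* if $X(k)=\emptyset$ while $X(\mathbf A_k)^{\rm Br}\ne\emptyset$.

The first unconditional example is Skorobogatov's bielliptic surface over $\mathbf Q$ [S], whose canonical class has order 2. Basile and Skorobogatov [BS] found one over $\mathbf Q$ with canonical class of order 3, and an Enriques example over $\mathbf Q$ is given in [BBMPV]. Over an arbitrary number field there are examples by Poonen [P], Harpaz and Skorobogatov [HS], and Smeets [Sme]. These also escape the étale Brauer–Manin obstruction, but they do not have Kodaira dimension zero.

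The purpose of this note is to determine which bielliptic surfaces have a form beyond the Manin obstruction. Over any number field, every everywhere locally soluble bielliptic surface whose canonical class has order 2, 3 or 4 has infinitely many such forms. They can be chosen isomorphic to the given surface at finitely many given places, and without points over a given finite extension. No conjecture is assumed. The remaining order, 6, is a true exception if Tate–Shafarevich groups are finite.

As in [S], the adelic points come from a genus one curve whose class in Ш is non-zero but sufficiently divisible. In [S] this curve is found by computation, and our main task is to construct it in general. Tate–Shafarevich groups in twist families are studied in [BKLS], [Gr] and, under hypotheses on the Galois module, in the work of Smith [Sm]. Here we need a torsor carrying a prescribed group action, with no such hypotheses.

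Several ideas are borrowed. Taking finite differences over a grid of twists is due to Smith. Demeio [D] combined such grids with Rédei symbols in the Grunwald problem. Lemma 3 is a version of the two-prime argument in the proof of Shafarevich's theorem on solvable groups ([NSW], Ch. IX).

In Section 2 we state the theorem and reduce it to a proposition on torsors. The torsors are constructed in Section 3, using a perturbation statement which is proved in Section 4.

## 2. Forms of a bielliptic surface beyond the Manin obstruction

Let $X$ be a bielliptic surface over $k$. We recall some consequences of the Bagnera–de Franchis classification ([B], Ch. VI). The group $E=\mathrm{Aut}^0(X)$ is an elliptic curve. The quotient $X/E$ has genus zero, and almost all fibres of $X\to X/E$ are $E$-torsors.

The Albanese map $X\to D$ has fibres of genus one, and $E$ acts transitively on $D$ with finite kernel $\Gamma$. This kernel acts faithfully on the geometric fibres. Let $T\subset\Gamma$ be the subgroup acting by translations. Then $\Gamma/T$ is geometrically cyclic, and its order $d\in\{2,3,4,6\}$ is the order of the canonical class. Six of the seven types have $d\ne6$.

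**Theorem.** *Let $X$ be a bielliptic surface over a number field $k$ with $X(\mathbf A_k)\neq\emptyset$.*

(a) *Suppose $d\ne6$. For every finite set $S_0$ of places and every finite extension $L/k$ there is a $k$-form $X'$ of $X$, isomorphic to $X$ over $k_v$ for all $v\in S_0$, such that*
$$X'(L)=\emptyset,\qquad X'(\mathbf A_k)^{\rm Br}\neq\emptyset .$$

(b) *Suppose $d=6$. If the Tate–Shafarevich group of the Albanese variety of $X$ is finite, then $X$ is not beyond the Manin obstruction.*

Part (b) is elementary and is not claimed as new, cf. [BS]. By enlarging $L$ in (a) one obtains infinitely many non-isomorphic forms.

**Corollary.** *Over every number field, each of the six types with $d\neq 6$ contains infinitely many surfaces beyond the Manin obstruction.*

*Proof.* Each type contains a surface $(E\times A)/(\mu_d\times T)$ with a $\mathbf Q$-point. For $d=2,4$ take $E[4]\simeq\mu_4\times\mathbf Z/4$ and $A:y^2=x^3+x$. For $d=3$ take $E[3]\simeq\mu_3\times\mathbf Z/3$ and $A:y^2=x^3+1$. QED

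Fix a prime $\ell$ and a primitive $\ell$-th root of unity $\zeta$. Put $\mathcal O=\mathbf Z[\zeta]$, $\lambda=\zeta-1$ and $\mathcal O_n=\mathcal O/\lambda^n$. Let $A$ be an abelian variety over $k$ on which $\mu_\ell$ acts with finitely many fixed points, so that $A(\bar k)$ is an $\mathcal O$-module. The *rotation* about $y\in A(\bar k)$ is the map $x\mapsto y+\zeta(x-y)$.

**Proposition 1.** *Let $\Pi_0\subset A(\bar k)$ be a Galois-stable coset of an $\mathcal O$-submodule $M_0\subset A[\lambda^2]$. Let $B\subset A[\lambda]$ be a non-zero Galois submodule containing $\lambda M_0$. Let $\Delta$ be the extension of $\mu_\ell$ by $B$ generated by the translations by $B$ and the rotations about points of $\Pi_0$.*

*For any $m$, $S_0$ and $L$ there is a class in $H^1(k,\Delta)$, trivial at $S_0$, such that the corresponding twist $C$ of $A$ satisfies*
$$C(L)=\emptyset,\qquad [C]\in\ell^m\,\text{Ш}(A^\chi).$$
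*Here $\chi$ is the image of the class in $H^1(k,\mu_\ell)$.*

*Proof of the theorem.* (a) The conic $X/E$ has points everywhere locally, so it is $\mathbf P^1_k$. By weak approximation, some fibre of $X\to X/E$ is an $E$-torsor trivial at $S_0$. Twisting $X$ by the inverse of this torsor, we may assume that $X$ has a rational point.

The Albanese fibre through this point is an elliptic curve $A$, and $X=(E\times A)/\Gamma$. Let $\ell$ be the prime dividing $d$, and put $B=A^{\mu_d}$. Then $B\ne0$, and $T\subset B$ because $\Gamma$ is commutative.

Let $\Pi_0$ be the set of points fixed by some element of $\Gamma(\bar k)$ with linear part of order $d$. It is a Galois-stable coset of $M_0=(\zeta_d-1)^{-1}T$. We have $\lambda M_0\subset T$, so Proposition 1 applies. The rotations about points of $\Pi_0$ belong to $\Gamma$, hence $\Delta$ commutes with $\Gamma$. Each $\Delta$-twist $C$ of $A$ therefore gives a form
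$$X'=(E\times C)/\Gamma$$
of $X$, having $C$ as an Albanese fibre. The class $[C]$ is killed by $\ell^2$, because $C$ contains a torsor under $M_0+B$.

**Lemma 1.** *There is an integer $e\geq1$, independent of the twist, such that $\mathrm{Br}(X')$ becomes constant on every $e$-covering $C'\to C$.*

*Proof.* Since $p_g=0$, the group $\mathrm{Br}(\bar X)$ is finite [G], say of order $e_1$. Thus $e_1\mathrm{Br}(X')$ consists of algebraic classes.

Translation by $E$ changes a line bundle on $\bar X'$ by an element of $\mathrm{Pic}^0(\bar X')$, which is trivial on $\bar C$. Hence restriction sends $\mathrm{Pic}(\bar X')$ into $\mathrm{Pic}(\bar C)^\Gamma$. This module is an extension of $\mathbf Z$ by $B$, so its first cohomology is killed by $\ell$. It follows that $\ell e_1$ kills the image of $\mathrm{Br}(X')$ in $H^1(k,\mathrm{Pic}\,\bar C)$.

The latter group is $H^1(k,A^\chi)/\mathbf Z[C]$. So this image comes from elements of $H^1(k,A^\chi)$ killed by $e=\ell^3e_1$. An $e$-covering induces multiplication by $e$ on $\mathrm{Pic}^0$, and the lemma follows. QED

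By the Mordell–Weil theorem there is a finite extension $L'/L$ over which all preimages in $E$ of points of $(E/\Gamma)(L)$ are defined. The covering $E\times C\to X'$ is pulled back from $E\to E/\Gamma$, so $C(L')=\emptyset$ implies $X'(L)=\emptyset$.

Apply Proposition 1 with $L'$ and $m=v_\ell(e)$. Then $X'(L)=\emptyset$, and $[C]=e[C']$ for some $[C']\in\text{Ш}(A^\chi)$. By Lemma 1 the non-empty set $C'(\mathbf A_k)$ maps into $X'(\mathbf A_k)^{\rm Br}$.

(b) Now $\Gamma$ has exactly one fixed point on each geometric fibre, so $X\to D$ has a section. If $X(\mathbf A_k)^{\rm Br}\neq\emptyset$, then $D(\mathbf A_k)^{\rm Br}\ne\emptyset$. Hence $D(k)\neq\emptyset$ by [M], Thm. 6, and so $X(k)\neq\emptyset$. QED

## 3. Twisting by rotations

### Characters and cocycles

Fix $N\ge2$. We consider pairs $(K,S)$ of the following kind. The field $K$ is finite and Galois over $k$, with group $\mathcal G$, and contains $\mu_{\ell^{N+1}}$. The finite set $S$ of places of $k$ contains the archimedean places, those above $\ell$, and those ramified in $K$. The rings of $S$-integers of $K$ and $k(\zeta)$ are principal.

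A *prime* is a prime of $K$ not above $S$. A *character* is a continuous homomorphism $G_K\to\mathbf F_\ell$. A cochain *vanishes at* a place if it is zero on the chosen decomposition group.

Identify characters with $K^*/K^{*\ell}$ by means of $\zeta$. This defines an action of $\mathcal G$ on them. Choose inertia elements $\tau_{\mathfrak p}$ so that evaluation at $\tau_{\mathfrak p}$ is the valuation modulo $\ell$. If $\omega$ is the cyclotomic character modulo $\ell$, then
$$(gu)(\tau_{g\mathfrak p})=u(\tau_{\mathfrak p}),\qquad (gu)(\mathrm{Fr}_{g\mathfrak p})=\omega(g)u(\mathrm{Fr}_{\mathfrak p}),$$
the latter for $u$ unramified at $\mathfrak p$. We normalize the local invariants so that
$$\mathrm{inv}_{\mathfrak p}(u\cup w)=u(\mathrm{Fr}_{\mathfrak p})w(\tau_{\mathfrak p})-u(\tau_{\mathfrak p})w(\mathrm{Fr}_{\mathfrak p}).$$

By principality, the ramification of a character outside $S$ can be prescribed freely, and an unramified character vanishing at $S$ is zero. We use Poitou–Tate duality ([NSW], Ch. VIII) in the following form.

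(D) *Let $S_1\supset S$ be finite, and let $(\varepsilon_v)$ be local characters at all places of $K$, almost all unramified. There is a character agreeing with $\varepsilon_v$ on $G_v$ for $v\in S_1$, and on inertia for $v\notin S_1$, if and only if $\sum_v\mathrm{inv}_v(\varepsilon_v\cup w)=0$ for every character $w$ unramified outside $S_1$.*

Let $H_S$ be the space of characters unramified outside $S$. Call $\mathfrak p$ *primary* if it is completely split over $k$ and $H_S$ vanishes at $\mathfrak p$. By (D) there is then a unique character $\psi_{\mathfrak p}$ vanishing at $S$, ramified only at $\mathfrak p$, with $\psi_{\mathfrak p}(\tau_{\mathfrak p})=1$. Choose a Frobenius lift $F_{\mathfrak p}\in\ker\psi_{\mathfrak p}$. For $u$ unramified at $\mathfrak p$, reciprocity gives
$$u(F_{\mathfrak p})=\sum_{\mathfrak q\ne\mathfrak p}u(\tau_{\mathfrak q})\,\psi_{\mathfrak p}(\mathrm{Fr}_{\mathfrak q}).\tag{3.1}$$
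In particular $\mathrm{lk}(\mathfrak p,\mathfrak q)=\psi_{\mathfrak p}(F_{\mathfrak q})$ is symmetric on primary primes. Also $\mathrm{lk}(g\mathfrak p,g\mathfrak q)=\omega(g)\mathrm{lk}(\mathfrak p,\mathfrak q)$.

From now on a *twist* is a cocycle $\chi:G_k\to\mu_\ell$ whose class is trivial at $S$, and whose restriction to $G_K$ is $\zeta^\kappa$ with $\kappa\ne0$ ramified only at primary primes. Let $\mathcal P$ be the set of these primes. The $\mathbf F_\ell$-space $P$ with basis $\mathcal P$ is a free $\mathbf F_\ell[\mathcal G]$-module. For $\gamma=\sum\gamma_{\mathfrak p}\mathfrak p\in P$ write $u(\gamma)=\sum\gamma_{\mathfrak p}u(\tau_{\mathfrak p})$. For $\mathfrak p\in\mathcal P$ let $\varphi_{\mathfrak p}$ be a Frobenius lift in $\ker\kappa$.

Let $G_K$ act on $\mathcal O_n$ through $\chi$. Denote by $Z_n(\chi)$ the group of cocycles $c:G_K\to\mathcal O_n$ which vanish at $S$ and are unramified outside $\mathcal P$. The reduction $\bar c$ modulo $\lambda$ is a character.

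**Lemma 2.** *Let $n\le N$, and let $c:G_K\to\mathcal O_n$ be a cocycle vanishing at $S$. Suppose that $\kappa$ vanishes at each prime outside $\mathcal P$ where $c$ ramifies. Then $c(\varphi_{\mathfrak p})=\lambda^{n-1}\delta_{\mathfrak p}$ for $\mathfrak p\in\mathcal P$, with $\delta_{\mathfrak p}\in\mathbf F_\ell$. The* defect *$\delta(c)=\sum\delta_{\mathfrak p}\mathfrak p$ satisfies $\kappa(\delta(c))=0$. If $\delta(c)=0$, then $c$ lifts to a cocycle with values in $\mathcal O_{n+1}$.*

*Proof.* Every prime has norm $1$ modulo $\ell^{N+1}$. So for $i\le N+1$, homomorphisms $G_{\mathfrak p}\to\mathcal O_i\rtimes\mu_\ell$ correspond to commuting pairs, the images of Frobenius and $\tau_{\mathfrak p}$. For $\mathfrak p\in\mathcal P$, commutation says $\lambda c(\varphi_{\mathfrak p})=0$.

The obstruction to lifting lies in $H^2(K,\mathbf F_\ell)=\mathrm{Br}(K)[\ell]$, and is locally zero outside $\mathcal P$. At $\mathfrak p\in\mathcal P$, the cocycle is the sum of a liftable cocycle factoring through $\chi$ and of $\lambda^{n-1}\delta_{\mathfrak p}u$, where $u$ is unramified and $u(\varphi_{\mathfrak p})=1$. The local obstruction is $\delta_{\mathfrak p}\,\kappa\cup u$, with invariant $-\delta_{\mathfrak p}\kappa(\tau_{\mathfrak p})$. Both assertions follow. QED

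Primary primes $\mathfrak p,\mathfrak p'$ in different orbits are *twins* if, for each $g$, the four numbers $\mathrm{lk}(g\mathfrak a,\mathfrak b)$ with $\mathfrak a,\mathfrak b\in\{\mathfrak p,\mathfrak p'\}$ coincide.

**Lemma 3.** *Let $\Omega/K$ be a finite Galois extension through which $H_S$ factors. Let $h_1,\dots,h_R\in\mathrm{Gal}(\Omega/K)$ be killed by $H_S$, where $R>\ell^{|\mathcal G|}$. For some $a<b$ there are twins with Frobenius classes $h_a$ and $h_b$, whose orbits avoid any given finite set.*

*Proof.* By Chebotarev's theorem choose successively primary primes $\mathfrak p_1,\dots,\mathfrak p_R$, in distinct orbits unramified in $\Omega$, with classes $h_b$ and with
$$\mathrm{lk}(g\mathfrak p_a,\mathfrak p_b)=\mathrm{lk}(g\mathfrak p_a,\mathfrak p_a)\qquad(a<b,\ g\in\mathcal G).$$
These conditions are independent because each $\psi_{g\mathfrak p_a}$ ramifies at a new prime. Two of the functions $g\mapsto\mathrm{lk}(g\mathfrak p_a,\mathfrak p_a)$ agree. The corresponding primes are twins, by the symmetry and equivariance of $\mathrm{lk}$. QED

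### Normed cocycles

Let $W_n=\lambda\mathcal O/\lambda^{n+1}$, with $h\in G_k$ acting as $\chi(h)h$. Call $c\in Z_n(\chi)$ *normed* if
$$\mathrm{cor}_{K/k}[\lambda c]=[\chi-1]\quad\text{in }H^1(k,W_n).\tag{3.2}$$

It suffices to check (3.2) after restriction to $K$. Indeed, the difference then comes from a class in $H^1(\mathcal G,\lambda^n\mathcal O/\lambda^{n+1})$. This class is trivial at each $v\in S$, because $G_{k_v}$ acts on $W_n$ through a group of order prime to $\ell$. It is unramified outside $S$. So it vanishes over $k(\zeta)$, hence over $k$.

If $c$ is normed, Shapiro's lemma gives a cocycle $b=\sum b_g[g]:G_k\to W_n[\mathcal G]$ representing $\lambda c$, with $\sum b_g=\chi-1$. Let $\Pi$ be an affine space under an $\mathcal O_{n+1}$-module $M$, with a semi-affine action of $\mathcal G$, and let $y\in\Pi$. The affine combination
$$h*x=\chi(h)\,hx-\sum_g b_g(h)\,gy\tag{3.3}$$
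defines a new action of $G_k$ on $\Pi$, congruent to the old one modulo $\lambda M$.

**Lemma 4.** (i) *For $v\in S$, the two actions of $G_{k_v}$ are conjugate by a map $x\mapsto y+s(x-y)+t$. Here $t\in\lambda M$, $s\in1+\lambda\mathcal O_{n+1}$, and $\chi(h)h(s)=s$ for $h\in G_{k_v}$.*

(ii) *The new action is unramified outside $S\cup\mathcal P$. For $\mathfrak p\in\mathcal P$ the coefficients $b_g(\varphi_{\mathfrak p})$ are divisible by $\lambda^n$, and they vanish if $\delta(c)=0$.*

*Proof.* On $G_{k_v}$ we have $b(h)=\chi(h)h\beta-\beta$ for some $\beta=\sum\beta_g[g]\in W_n[\mathcal G]$. Put $s=1-\sum\beta_g$ and $j(x)=sx+\sum\beta_g\,gy$. Then $\chi(h)h(s)=s$ and $h*j(x)=j(hx)$, which gives (i). Part (ii) holds because the $b_g|_{G_K}$ are cohomologous to the conjugates of $\lambda c$. QED

The next statement is proved in Section 4.

**Proposition 2.** *Let $1\le n<N$, $c\in Z_{n+1}(\chi)$ and $e_1,\dots,e_r\in Z_n(\chi)$. Let $\alpha,\gamma\in P$ satisfy $\kappa(\alpha)=\kappa(\gamma)=0$ and $\bar c(g\gamma)=0$ for all $g$. There are a twist $\chi'$ and cocycles $c'\in Z_{n+1}(\chi')$, $e_i'\in Z_n(\chi')$ such that $\chi',c',e_i'$ agree with $\chi,c,e_i$ on every $\tau_{\mathfrak p}$, $\mathfrak p\in\mathcal P$, and*
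$$\delta(c')=\delta(c)+\sum_g\omega(g)^{n+1}\,\bar c(g\alpha)\,g\gamma,\qquad\delta(e_i')=\delta(e_i).$$
*Those of $c,e_1,\dots,e_r$ which are normed remain normed.*

**Proposition 3.** *For every $(K,S)$, $n\le N$ and $r\geq1$ there are a twist $\chi$, primes $\mathfrak q_1,\dots,\mathfrak q_r\in\mathcal P$, and cocycles $c_1,\dots,c_r\in Z_n(\chi)$ of defect zero, such that $\sum c_i$ is normed and*
$$\bar c_i(g\mathfrak q_j)=1\ \text{ if } i=j,\ g=1,\qquad \bar c_i(g\mathfrak q_j)=0\ \text{ otherwise}.\tag{3.4}$$

*Proof.* We first define a way of *composing* cocycles. By Shapiro's lemma, a tuple $(c_i)$ in $Z_n(\chi)$ with normed sum gives an action $x\mapsto\chi(h)hx-b(h)$ on $\Pi=\mathcal O_{n+1}[\mathcal G]^r$. Here $b(h)\in\lambda\Pi$, and the action preserves the hyperplane where the coordinates add up to 1. We also allow the empty datum $\chi=1$, $b=0$.

Let $(K',S')$ be a pair such that $K'\supset K$ trivializes this action and $S'\supset S\cup\mathcal P$. Let $c'\in Z_n(\chi')$ be normed for $(K',S')$. Apply (3.3) to $c'$, with $y$ the element $[1]$ of the $i$-th factor. The new action has the same shape, with twist $\chi\chi'$, and preserves the same hyperplane. By Lemma 4 it defines a tuple in $Z_n(\chi\chi')$ with normed sum.

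Consider the local data $\bar c_j(\tau_{\mathfrak p})$, $\delta_{\mathfrak p}(c_j)$ of this tuple. At the old primes they are unchanged, by Lemma 4(i). At the new primes they depend only on $c'$ and on the orbit of $y$ modulo $\lambda$, so they are independent of the old tuple. Explicitly, they are those of $\mathrm{cor}_{K'/K}c'$ for $j=i$, and are zero for $j\ne i$.

Composing $r$ times reduces the proposition to the case $r=1$. We prove this case by induction on $n$, for all pairs simultaneously. For $n=1$ take twins $\mathfrak p,\mathfrak p'$, and put $c=\psi_{\mathfrak p}-\psi_{\mathfrak p'}$ and $\chi=\mathrm{cor}(\zeta^c)$. The passage from $n$ to $n+1$ has three steps.

(1) *For every $(K,S)$ there is a normed $c\in Z_{n+1}(\chi)$ satisfying (3.4), possibly with non-zero defect.*

Let $K'$ be the extension cut out by $H_S$, and choose $S'\supset S$. Take the cocycle provided by induction for $(K',S')$. Lift it to $\mathcal O_{n+1}$ by Lemma 2, and remove any new ramification outside $S'$. Let $c$ be its corestriction to $K$.

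At $v\in S'$ we have $c=\lambda^n\varepsilon_v$, where $\varepsilon_v$ is a sum of local corestrictions from $K'$. Thus $\varepsilon_v$ is orthogonal to $H_S$. By (D), after subtracting $\lambda^n$ times a character we have $c\in Z_{n+1}(\chi)$.

The difference of the two sides of (3.2) comes from $H^1(k,\lambda^{n+1}\mathcal O/\lambda^{n+2})$. Over $K$ it is therefore given by an element of the span of the $\psi_{\mathfrak p}$, $\mathfrak p\in\mathcal P$, invariant under the action of $\mathcal G$ twisted by a power of $\omega$. This span is a free $\mathbf F_\ell[\mathcal G]$-module, so the element is the norm of some $\psi$. Then $c-\lambda^n\psi$ is normed.

(2) *We can also arrange that $\bar c(g\delta(c))=0$ for all $g$.*

The vector $o(c)=(\bar c(g\delta(c)))_g\in\mathbf F_\ell^{\mathcal G}$ is a sum over orbits of primes of terms determined by the local data. So composing with $c'$ adds to $o(c)$ a vector depending only on $c'$.

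Using (1), choose $c^{(1)},\dots,c^{(R)}$, where $R=\ell^{|\mathcal G|}$, for successively larger pairs. Take the pairs so large that every consecutive block can be composed, starting from the empty datum. By the pigeonhole principle, some non-empty block has total increment zero.

(3) *We can arrange that $\delta(c)=0$.*

Let $g$ act on $P$ as $\omega(g)^{n+1}g$. Evaluating (3.2) on the $\varphi_{\mathfrak p}$ shows that $\delta(c)$ has norm zero for this action. By (3.4), the submodule
$$P_0=\{\gamma:\bar c(g\gamma)=0\text{ for all }g\}$$
is the kernel of a surjection from $P$ onto a free module. It is therefore projective. By (2) it contains $\delta(c)$, so
$$\delta(c)=\sum_g(\omega(g)^{n+1}g-1)\gamma_g,\qquad\gamma_g\in P_0.$$
Apply Proposition 2 once for each $g$, with $\alpha=g^{-1}\mathfrak q_1-\mathfrak q_1$ and $\gamma=-\gamma_g$. Its hypotheses and (3.4) persist, since the values on the old inertia elements do not change. QED

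### Proof of Proposition 1

Put $n=m(\ell-1)+2$ and $N=n+1$. Let $\Pi=\ell^{-m}\Pi_0$, a coset of $M=\ell^{-m}M_0\subset A[\lambda^n]$. Choose $K\supset L$ over which the points of $\Pi$ and $A[\lambda^{n+2}]$ are rational. Let $S$ contain $S_0$ and the places of bad reduction.

Take $c_1,c_2,c_3\in Z_{n+1}(\chi)$ from Proposition 3. Apply Proposition 2 to
$$c=c_3,\qquad \alpha=\mathfrak q_3-\mathfrak q_1,\qquad\gamma=\mathfrak q_2-\mathfrak q_1,$$
with $e_1=c_1+c_2+c_3$ and $e_2=c_2$, both reduced modulo $\lambda^n$. This is allowed because $\kappa(\mathfrak q_j)=1$ by (3.2) and (3.4). Keep the same names for the resulting objects. Then $e_1$ is normed, and
$$\delta(c)=\gamma,\qquad \delta(e_1)=\delta(e_2)=0,\qquad \bar e_2(\gamma)=1,\qquad (g\bar e_2)(\gamma)=0\quad(g\ne1).$$

*A first torsor.* Apply (3.3) to $e_1$ and a point $y\in\Pi$. The new action differs from the old one by rotations and translations, so it extends to $A(\bar k)$. It defines an $A^\chi$-torsor $C'$. Doing the same with $\ell^my\in\Pi_0$ gives a cocycle $z:G_k\to\Delta$, whose torsor $C_0$ satisfies $[C_0]=\ell^m[C']$.

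We check that $C'$ has local points. Outside $S\cup\mathcal P$ it is an unramified torsor under an abelian variety with good reduction. At $\mathfrak p\in\mathcal P$ the decomposition group acts on $\Pi$ by powers of one rotation, and fixes its centre.

At $v\in S$, lift the scalar $s$ of Lemma 4 to an element of $\mathcal O$ satisfying $\chi(h)h(s)=s$. This is possible by averaging over a group of order prime to $\ell$. We get a $k_v$-homomorphism $A\to A^\chi$ sending the class of $\Pi$ in $H^1(k_v,A)$, which is zero, to $[C']$.

Lemma 4(i) for $\Pi_0$ also shows that $z$ is trivial at $S$. Indeed $\lambda^2M_0=0$, so $s$ can be replaced by the element of $\mu_\ell$ congruent to it modulo $\lambda^2$. The conjugating map then lies in $\Delta$.

*A second torsor.* Choose $0\ne t_0\in B$ and $t$ with $\ell^mt=t_0$. The cocycle $e_2t$ defines an element of $\text{Ш}(A^\chi_K)$. Indeed, at $\mathfrak p\in\mathcal P$ it is the coboundary of a point of $A[\lambda^{n+1}]$, and elsewhere it is zero or unramified.

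Hence $\xi=\mathrm{cor}(\bar e_2t_0)\in H^1(k,B)$ maps into $\ell^m\text{Ш}(A^\chi)$. It is trivial at $S$. Let $C_1$ be the twist of $A$ by $z+\xi$. It remains to prove that $C_0$ and $C_1$ do not both have $K$-points.

*Non-triviality.* If they do, then $\xi|_K$ is the $\lambda$-Kummer class of a point of $A^\chi(K)$. Take the $\lambda^{n+2}$-Kummer cocycle of that point. Apply a linear form $A[\lambda^{n+2}]\to\mathcal O_{n+2}$ which is non-zero on $t_0$, and reduce modulo $\lambda^{n+1}$.

The resulting cocycle $q$ is unramified outside $S\cup\mathcal P$. It vanishes on the $\varphi_{\mathfrak p}$ because it lifts. Moreover $\bar q$ is a combination of the $g\bar e_2$ with non-zero coefficient at $g=1$. Thus $\bar q(\gamma)\ne0$.

Let $q^*$ be the complex conjugate of $q$. Consider $c\cup q^*\in H^2(K,\mathcal O_{n+1})$, where the action on the coefficients is now trivial. Its local invariants vanish outside $\mathcal P$.

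At $\mathfrak p\in\mathcal P$ write $c=c_0+\lambda^n\gamma_{\mathfrak p}u$, as in Lemma 2. Both $c_0$ and $q^*$ factor through $\chi$. Their cup product is zero, since the extension cut out by $\chi$ embeds in a cyclic one of degree $\ell^{N+1}$, and inflation to that group multiplies classes by $\ell^N$. The invariant at $\mathfrak p$ is therefore $\lambda^n\gamma_{\mathfrak p}\bar q(\tau_{\mathfrak p})$. Reciprocity gives $\bar q(\gamma)=0$, a contradiction. QED

## 4. Changing the defect

We multiply $\chi$ by many auxiliary twists. The obstruction to keeping $c$ turns out to be a polynomial in the choice of factors, and Rédei symbols determine its leading part. The following lemma disposes of the lower terms.

For a function $\Phi$ on the subsets $x$ of a finite set, write
$$\Phi_J=\sum_{x\subset J}(-1)^{|J\setminus x|}\Phi(x),\qquad\text{so that}\qquad \Phi(x)=\sum_{J\subset x}\Phi_J .$$

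**Lemma 5.** *Let $W$ be a finite abelian $\ell$-group, $w\in W$ and $s\geq1$. Let $\Phi$ be a $W$-valued function on the subsets of $I\times\{1,\dots,s\}$, with $\Phi(\emptyset)=0$. Suppose that $\Phi_J=w$ for each $J=\{i\}\times\{1,\dots,s\}$, and that $\Phi_J=0$ for all other $J$ with $|J|\ge s$. If $|I|$ is large enough in terms of $W$ and $s$, then $\Phi$ takes the value $w$.*

*Proof.* View $x$ as a uniformly random vector of zeros and ones. In $\mathbf F_\ell[W]$ we have
$$[\Phi(x)]=\prod_J\Big(1+([\Phi_J]-1)\prod_{t\in J}x_t\Big).$$
The $|W|$-th power of the augmentation ideal is zero. So the indicator function of $\Phi=0$ is a polynomial over $\mathbf F_\ell$ of degree at most $s|W|$. It is non-zero, hence $\Pr(\Phi=0)\ge2^{-s|W|}$.

Let $\vartheta$ be a complex character of $W$. Apply Cauchy–Schwarz to each of the $s$ blocks of variables. Only the leading terms survive, and we obtain
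$$|\mathbf E\,\vartheta(\Phi)|^{2^s}\le\mathbf E\,\vartheta\Big(w\sum_i\prod_j(x_{ij}-x'_{ij})\Big)=\big(1-2^{-s}(1-\mathrm{Re}\,\vartheta(w))\big)^{|I|}.$$
This tends to zero if $\vartheta(w)\neq1$. By Fourier inversion $\Pr(\Phi=w)-\Pr(\Phi=0)$ tends to zero, uniformly in $\Phi$. QED

*Proof of Proposition 2.* There are five steps.

### (1) Auxiliary primes

Let $H$ be the space of characters unramified outside $S\cup\mathcal P$. Choose a set $\Sigma$ of primes outside $\mathcal P$ whose Frobenius elements form a basis of the dual of $H/\mathbf F_\ell\kappa$. From (D) we get the following.

(Σ) *Let local characters at $S$ be given, together with $\theta\in P$ such that $\kappa(\theta)=0$. There is a unique character unramified outside $S\cup\Sigma$ which has these restrictions at $S$ and takes the value $\theta_{\mathfrak q}$ on $\mathrm{Fr}_{\mathfrak q}$ for each $\mathfrak q\in\mathcal P$.*

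We now choose, one after another, many pairs of twins $t=(\mathfrak p_t,\mathfrak p'_t)$. They are arranged in *chains* of $2n+1$ pairs, numbered $0,\dots,2n$. Put $\mathcal P_t=\mathcal G\mathfrak p_t\cup\mathcal G\mathfrak p_t'$. Fix $\sigma\in P$ with $\kappa(\sigma)=1$, and set
$$\sigma_0=\sigma+\alpha,\qquad\sigma_1=\dots=\sigma_{2n-1}=\sigma,\qquad\sigma_{2n}=\sigma+\gamma.$$
Represent each $\sigma_t$ by a product of the inertia elements $\tau_{\mathfrak q}$, $\mathfrak q\in\mathcal P$.

When choosing a pair, let $\Omega$ be the maximal extension of $K$ which is unramified outside $S$, $\mathcal P$, $\mathcal G\Sigma$ and the earlier $\mathcal P_t$, and whose group is a central extension of one elementary abelian $\ell$-group by another. This extension is finite. We use Lemma 3 to prescribe Frobenius classes in it as follows.

- For $t=0$ and for odd $t$, both twins have class $\sigma_t$.
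- For even $t$ with $0<t<2n$, both have class $\sigma_t[\tau_{\mathfrak p_{t-1}},\tau_{\mathfrak p_{t-2}}]$.
- For the end of the chain, first choose $R>\ell^{|\mathcal G|}$ candidates for the pair $2n-1$, with first members $\mathfrak p^{(a)}$. Obtain the pair $2n$ by applying Lemma 3 to $h_a=\sigma_{2n}[\tau_{\mathfrak p^{(a)}},\tau_{\mathfrak p_{2n-2}}]$. Keep the candidate occurring in the class of $\mathfrak p_{2n}$, and discard the others.

By (3.1), for $\mathfrak r\in\mathcal P_t$ the character $\psi_{\mathfrak r}$ vanishes at $\Sigma$ and at all the other $\mathcal P_{t'}$. Consequently:

(U) *A character unramified outside $S$, $\Sigma$ and the $\mathcal P_{t'}$ with $t'\ne t$ vanishes at $\mathcal P_t$.*

Put $\eta_t=\psi_{\mathfrak p_t}-\psi_{\mathfrak p_t'}$ and $\kappa_t=\sum_g g\eta_t$. Let $\chi_t$ represent $\mathrm{cor}(\zeta^{\eta_t})$. By (3.1), the Frobenius values of $\psi_{g\mathfrak p_t}$ at $\mathcal P$ form the vector $\omega(g)g\sigma_t$, and the same holds for $\psi_{g\mathfrak p'_t}$. Thus $g\eta_t$ vanishes at $S\cup\mathcal P$.

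For a set $x$ of pairs let $\chi_x=\chi\prod_{t\in x}\chi_t$ and $\mathcal P_x=\bigcup_{t\in x}\mathcal P_t$. For $t=(\mathfrak p,\mathfrak p')\in x$, the Frobenius lifts
$$\varphi_{g\mathfrak p}=F_{g\mathfrak p}\tau_{g\mathfrak p}^{-\omega(g)},\qquad\varphi_{g\mathfrak p'}=F_{g\mathfrak p'}\tau_{g\mathfrak p'}^{\omega(g)}$$
lie in the kernel of $\chi_x$. The character $g\eta_t$ takes the value $-\omega(g)$ on these two elements, and vanishes on the other $\varphi_{\mathfrak r}$.

Let $\Psi_t$ be the span of the $\psi_{\mathfrak r}$, $\mathfrak r\in\mathcal P_t$. For $u=\sum(a_g\psi_{g\mathfrak p}+a_g'\psi_{g\mathfrak p'})$ the twin property gives
$$u(\varphi_{g\mathfrak p'})-u(\varphi_{g\mathfrak p})=\omega(g)(a_g+a_g').$$
Together with the values of $g\eta_t$, this shows that evaluation on the $\varphi_{\mathfrak r}$ is an isomorphism $\Psi_t\to\mathbf F_\ell^{\mathcal P_t}$. It also gives
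$$\sum_{\mathfrak q\in\mathcal P}u(\mathrm{Fr}_{\mathfrak q})\,\mathfrak q=\sum_g\big(u(\varphi_{g\mathfrak p'})-u(\varphi_{g\mathfrak p})\big)\,g\sigma_t.\tag{4.1}$$
Combining the isomorphism with (Σ) and (U), we obtain:

(V) *A character which vanishes at $S\cup\mathcal P$ and is unramified outside $\Sigma\cup\mathcal P_x$ is determined by its values on the $\varphi_{\mathfrak r}$, $\mathfrak r\in\mathcal P_x$.*

### (2) Rédei symbols

Let $\mathfrak a,\mathfrak b,\mathfrak c$ belong to three different sets $\mathcal P_t$. The class $\psi_{\mathfrak a}\cup\psi_{\mathfrak b}$ is everywhere locally zero. So there is a cochain $f_{\mathfrak{ab}}$, unramified outside $S\cup\{\mathfrak a,\mathfrak b\}$, with
$$f_{\mathfrak{ab}}(hh')=f_{\mathfrak{ab}}(h)+f_{\mathfrak{ab}}(h')+\psi_{\mathfrak a}(h)\psi_{\mathfrak b}(h').$$
Set $[\mathfrak a,\mathfrak b,\mathfrak c]=f_{\mathfrak{ab}}(F_{\mathfrak c})$. This is well defined by (U). Applying $g$ to all three primes multiplies it by $\omega(g)^2$.

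The symbol is antisymmetric in its three arguments. First, one can take $f_{\mathfrak{ba}}=\psi_{\mathfrak a}\psi_{\mathfrak b}-f_{\mathfrak{ab}}$. Second, the 2-cocycle $f_{\mathfrak{ab}}\cup\psi_{\mathfrak c}+\psi_{\mathfrak a}\cup f_{\mathfrak{bc}}$ has invariant $[\mathfrak a,\mathfrak b,\mathfrak c]$ at $\mathfrak c$, invariant $-[\mathfrak b,\mathfrak c,\mathfrak a]$ at $\mathfrak a$, and invariant zero elsewhere.

Suppose that the pair of $\mathfrak c$ was chosen last. Then $f_{\mathfrak{ab}}$ factors through the corresponding $\Omega$ and kills $\sigma_t$. On a commutator $[h,h']$ it takes the value $\psi_{\mathfrak a}(h)\psi_{\mathfrak b}(h')-\psi_{\mathfrak a}(h')\psi_{\mathfrak b}(h)$. So, up to permutation and simultaneous conjugation, the only non-zero symbols are the following ones, each within a single chain:
$$\begin{aligned}[\mathfrak p_{2i-1},\mathfrak p_{2i-2},\mathfrak p_{2i}]&=1\qquad(1\le i\le n),\\ [\mathfrak p_{2i-1},\mathfrak p_{2i-2},\mathfrak p'_{2i}]&=1\qquad(1\le i<n).\end{aligned}\tag{4.2}$$
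We extend the symbol linearly in its first two arguments, identifying $\mathfrak a$ with $\psi_{\mathfrak a}$.

### (3) A polynomial family of cocycles

For each $x$ there is a cocycle $c^x:G_K\to\mathcal O_{n+1}$ for the twist $\chi_x$ with these properties:

- it agrees with $c$ on the decomposition groups at $S\cup\mathcal P$;
- it is unramified outside $\mathcal P\cup\Sigma\cup\mathcal P_x$;
- it vanishes on $\varphi_{\mathfrak r}$ for $\mathfrak r\in\mathcal P_x$.

Indeed, suppose $c^x$ has been constructed modulo $\lambda^i$, where $i\le n$. It has defect zero, so it lifts by Lemma 2. (For $i=0$ start with zero.) We correct the lift by adding $\lambda^i$ times suitable characters. First correct the ramification outside $S$. Next correct the restrictions at $S$ using (Σ), and then the values on the $\varphi_{\mathfrak r}$ using the $\Psi_t$. Finally correct the Frobenius values at $\mathcal P$ using (Σ). The condition $\kappa(\theta)=0$ needed here follows from Lemma 2, applied to the lift and to $c$ modulo $\lambda^{i+1}$. No correction disturbs the previous ones.

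Take $c^\emptyset=c$, and form the differences $c_J$ and $\chi_J=\chi\prod_{t\in J}(\chi_t-1)$. The cocycle relation and the local conditions give
$$c_J(hh')=c_J(h)+\sum_{J'\cup J''=J}\chi_{J'}(h)\,c_{J''}(h'),\tag{4.3}$$
$$c_J(\varphi_{\mathfrak r})=-c_{J\setminus t}(\varphi_{\mathfrak r})\qquad(t\in J,\ \mathfrak r\in\mathcal P_t).\tag{4.4}$$
For $J\neq\emptyset$ the cochain $c_J$ vanishes at $S\cup\mathcal P$.

We claim that $c_J$ is divisible by $\lambda^{\lfloor|J|/2\rfloor}$. Assume divisibility by $\lambda^{\min(i,\lfloor|J|/2\rfloor)}$ for all $J$, where $i\le n$. Since $\lambda^{|J'|}$ divides $\chi_{J'}$, relation (4.3) shows that $c_J/\lambda^i$ is a character modulo $\lambda$ whenever $|J|\ge2i+1$. If $|J|\ge2i+2$, this character vanishes on the $\varphi_{\mathfrak r}$ by (4.4) and (U). It is then zero by (V). The claim follows by induction on $i$.

In particular $c_J=0$ for $|J|>2n+1$. For $|J|\le 2n+1$ let $u_J$ be the reduction of $c_J/\lambda^{\lfloor|J|/2\rfloor}$ modulo $\lambda$. It is a character when $|J|$ is odd. When $|J|$ is even and positive, (4.3) becomes
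$$u_J(hh')=u_J(h)+u_J(h')+\sum_{j\in J}\kappa_j(h)\,u_{J\setminus j}(h').$$
For odd $|J|\geq3$, $t\in J$ and $\mathfrak r\in\mathcal P_t$, it follows from (4.4) and (U) that
$$u_J(\varphi_{\mathfrak r})=-\sum_{j\in J\setminus t}[\kappa_j,u_{J\setminus\{j,t\}},\mathfrak r],\tag{4.5}$$
provided the characters $u_{J\setminus\{j,t\}}$ are unramified at $\Sigma$.

### (4) The leading terms

Put $a_g=\bar c(g\alpha)$. By (4.4) and (V),
$$u_{\{t\}}=\sum_g\bar c(g\sigma_t)\,g\eta_t.$$
For $J=\{t,j,j'\}$, antisymmetry and (4.2) turn (4.5) into
$$u_J(\varphi_{\mathfrak r})=-\sum_g\bar c\big(g(\sigma_{j'}-\sigma_j)\big)\,[g\eta_j,g\eta_{j'},\mathfrak r].$$
Only differences of the $\sigma_t$ occur, and $\bar c(g\gamma)=0$. So in (4.5) we may replace $u_{\{t\}}$ by $\sum a_g\,g\eta_t$ when $t$ has number $0$, and by zero otherwise.

We show by induction that, for $1\le i<n$ and $|J|=2i+1$,
$$u_J=\sum_g\omega(g)^ia_g\,g\eta_{2i}$$
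if $J$ is the initial segment $\{0,\dots,2i\}$ of a chain, and $u_J=0$ otherwise.

By induction and (4.2), a non-zero term in (4.5) requires $J$ to be such a segment, with $\{j,t\}=\{2i-1,2i\}$. For $t=2i$ we get the value $-\omega(g)^{i+1}a_g$ at both $g\mathfrak p_{2i}$ and $g\mathfrak p'_{2i}$. For $t=2i-1$ the contributions of these two primes to $\kappa_{2i}$ cancel. The formula now follows from (V).

For $|J|=2n+1$ the same argument gives $u_J=0$ unless $J$ is a whole chain. For a whole chain the second symbol in (4.2) is absent at $i=n$. The only non-zero values are then
$$u_J(\varphi_{g\mathfrak p_{2n}})=-\omega(g)^{n+1}a_g,\qquad u_J(\varphi_{g\mathfrak p_{2n-1}})=\omega(g)^{n+1}a_g.$$

Write $u_J=u-\beta$, where $u\in\bigoplus\Psi_t$ and $\beta$ is ramified only at $\Sigma$. By (U), $u$ has the same values as $u_J$ on the $\varphi_{\mathfrak r}$. By (4.1), its Frobenius values at $\mathcal P$ form the vector
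$$\theta=\sum_g\omega(g)^{n+1}a_g\,g(\sigma_{2n}-\sigma_{2n-1})=\sum_g\omega(g)^{n+1}\bar c(g\alpha)\,g\gamma.$$
Since $u_J$ vanishes at $S\cup\mathcal P$, the character $\beta$ vanishes at $S$ and has Frobenius vector $\theta$. By (Σ), *it is the same character for all chains*.

### (5) The choice of $x$

Let $\Phi(x)=(c^x(\tau_{\mathfrak s}))_{\mathfrak s\in\Sigma}$. We append further coordinates to $\Phi$ in order to preserve the remaining conditions.

Suppose $c$ is normed, and choose lifts $r_g\in G_k$ of the $g\in\mathcal G$. For a suitable $a\in1+\lambda\mathcal O$, the cocycle
$$\varepsilon^x(h)=\sum_g\chi_x(r_g)\,r_g\big(\lambda c^x(r_g^{-1}hr_g)\big)-a(\chi_x(h)-1),\qquad h\in G_K,$$
with values in $W_{n+1}$, is zero for $x=\emptyset$. By the divisibility in (3), $\varepsilon_J=0$ for $|J|>2n+1$. For $|J|=2n+1$, the cochain $\varepsilon_J$ is a combination of conjugates of $u_J$, so it vanishes at $\mathcal P$. Append the values $\varepsilon^x(\tau_{\mathfrak q})$, $\mathfrak q\in\mathcal P$, to $\Phi$.

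Construct families $e_i^x$ as in (3). Append their values on the $\tau_{\mathfrak s}$ and, for normed $e_i$, the analogues of $\varepsilon^x(\tau_{\mathfrak q})$. Since $e_i$ takes values in $\mathcal O_n$, these coordinates have degree less than $2n+1$.

The target of $\Phi$ does not depend on the number of chains. With enough chains, Lemma 5 gives an $x$ such that $c^x(\tau_{\mathfrak s})=-\lambda^n\beta(\tau_{\mathfrak s})$ for all $\mathfrak s\in\Sigma$, and all the appended coordinates vanish. Put
$$\chi'=\chi_x,\qquad c'=c^x+\lambda^n\beta,\qquad e_i'=e_i^x.$$
These cocycles are unramified at $\Sigma$ and have the required inertia values. By (U) they have the required defects.

Finally, suppose $c$ is normed, and form $\varepsilon'$ from $c'$ by the formula above. It vanishes at $S$, on $\tau_{\mathfrak q}$ for every $\mathfrak q\notin\mathcal P_x$, and on $\varphi_{\mathfrak r}$ for $\mathfrak r\in\mathcal P_x$. Its leading $\lambda$-adic coefficient would be an element of $\bigoplus\Psi_t$ vanishing on all the $\varphi_{\mathfrak r}$. Hence $\varepsilon'=0$, so (3.2) holds over $K$, and $c'$ is normed. The same argument applies to the $e_i'$.

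This proves Proposition 2 and completes the proof of the theorem. QED
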